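\documentclass[12pt]{article}

\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimA}{\dim_{\mathrm A}}
\newcommand{\HS}{\mathrm{HS}}

\title{Nearly isometric snowflakes in few dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $0<\alpha<1$, the snowflake metric $\|x-y\|^\alpha$ on $\bR^d$ embeds isometrically in Hilbert space, but not in any $\bR^n$.
We prove that the least distortion of an embedding in $\bR^n$ is $1+\Theta(n^{-1/2-2\alpha/d})$ as $n\to\infty$.
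For $d=1$, this settles the problem of approximating a helix in finitely many dimensions, where the best error bounds were Kahane's $O(n^{-1})$ for $\alpha=1/2$ and Talagrand's $O(n^{-\alpha})$ in general.
Kahane's bound has been regarded as sharp, but the true order is $n^{-3/2}$.
We also determine the optimal exponent for subsets of $\bR^d$ and, when $\alpha\leq1/2$, for doubling subsets of Hilbert space.
The lower bounds adapt the spectral argument of King and Mixon for spherical design curves.
\end{abstract}

\section{Introduction}

Let $X$ be a subset of Hilbert space and fix $\alpha\in(0,1)$.
Raising all distances in $X$ to the power $\alpha$ produces a new metric space, the \emph{$\alpha$-snowflake} of $X$.
It can be realized exactly with infinitely many Euclidean coordinates.
With only $n$ coordinates, one has to settle for a map $F\colon X\to\bR^n$ such that
\begin{equation}\label{eq.goal}
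\Big|\,\|F(x)-F(y)\|^2-\|x-y\|^{2\alpha}\Big|\leq\eps\,\|x-y\|^{2\alpha}
\qquad\forall\,x,y\in X.
\end{equation}
Let $\eps_n(X,\alpha)$ denote the infimum of all $\eps$ for which such a map exists.
The zero map shows that $\eps_n\leq1$.
The least bi-Lipschitz distortion of the snowflake in $\bR^n$ is $\sqrt{(1+\eps_n)/(1-\eps_n)}$, which is $1+\eps_n+O(\eps_n^2)$ for small $\eps_n$.
This paper determines how fast $\eps_n$ tends to zero.
We obtain the order of magnitude for $X=\bR^d$ and every $\alpha$, and the optimal exponent for a much larger class of sets.

\subsection{Previous work}

\subsubsection{Approximation of helices}

Wilson~\cite{Wilson} showed that the $\frac12$-snowflake of $\bR$ embeds isometrically in Hilbert space.
The image is known as \emph{Wilson's helix}, and it is the curve that Brownian motion traces in $L^2$.
Schoenberg~\cite{Schoenberg} extended this to every snowflake of Hilbert space.
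No infinite snowflake embeds isometrically in finite dimensions~\cite{LRW}, but Assouad~\cite{Assouad} proved that snowflakes of doubling metric spaces embed there with bounded distortion.

The rate at which the distortion can approach $1$ was first studied for the line.
In 1981 and 1992, respectively, Kahane~\cite{Kahane} and Talagrand~\cite{Talagrand} proved that
\[
\eps_n(\bR,\tfrac12)=O(n^{-1})
\qquad\text{and}\qquad
\eps_n(\bR,\alpha)=O_\alpha(n^{-\alpha}).
\]
The correct order for general $\alpha$ was left open.
In their account of the subject, Naor and Neiman~\cite{NN} describe Kahane's result as sharp and Talagrand's as not sharp.
Recently, Naor and Ren~\cite{NR} studied the complementary question of how many dimensions a snowflake of $\bR^d$ needs when the distortion is only required to be bounded.

\subsubsection{Dimension reduction}

The Johnson--Lindenstrauss lemma~\cite{JL} embeds any $N$ points of Hilbert space in dimension $O(\eps^{-2}\log N)$ with distortion $1+\eps$; see~\cite{Jain} for the sharp form.
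For infinite sets, cardinality is replaced by the following notion.

\begin{defn}
A metric space is \emph{$s$-homogeneous} if there is a constant $A$ such that for all $0<r\leq R$, every $r$-separated subset of diameter at most $R$ has at most $A(R/r)^s$ points.
The \emph{Assouad dimension} $\dimA X$ is the infimum of such $s>0$, and $X$ is \emph{doubling} if $\dimA X<\infty$.
\end{defn}

According to the recent preprint~\cite{OpenAI}, a doubling subset of $\ell_2$ need not admit any bi-Lipschitz embedding in finite dimensions.
Its snowflakes behave much better.
Gottlieb and Krauthgamer~\cite{GK} embedded them with distortion $1+\eps$ in dimension $\eps^{-4}$, and Bartal, Recht, and Schulman~\cite{BRS} improved this to $\eps^{-3}$.
Here we suppress logarithms and the dependence on $\alpha$ and the doubling constant.

\subsubsection{Spectral bounds for design curves}

Our starting point comes from a different subject.
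To bound the length of a spherical $t$-design curve from below, King and Mixon~\cite{KM} pull back polynomials through the curve and expand the resulting functions in the eigenbasis of the circle.
Bessel's inequality limits the mass that each eigenfunction can receive, and so water-filling bounds a total energy by a sum of eigenvalues.
A second evaluation of that energy turns this into a geometric inequality.

\subsection{Overview and roadmap}

We address the following questions.

\begin{prob}[main problem]\label{prob.main}\
\begin{itemize}
\item[(a)] What is the order of magnitude of $\eps_n(\bR,\alpha)$, and more generally of $\eps_n(\bR^d,\alpha)$?
\item[(b)] How fast does $\eps_n(X,\alpha)$ decay for a doubling set $X\subseteq\ell_2$?
\end{itemize}
\end{prob}

Theorems~\ref{thm.lower} and~\ref{thm.upper} together solve Problem~\ref{prob.main}(a): for all $d\geq 1$ and $\alpha\in(0,1)$,
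\begin{equation}\label{eq.main}
c_{d,\alpha}\,n^{-\frac12-\frac{2\alpha}{d}}
\leq\eps_n(\bR^d,\alpha)
\leq C_{d,\alpha}\,n^{-\frac12-\frac{2\alpha}{d}}
\qquad\forall\,n\geq1,
\end{equation}
with positive constants.
Equivalently, the least dimension that permits distortion $1+\eps$ has order $\eps^{-2d/(d+4\alpha)}$.
This improves Talagrand's bound for every $\alpha$.
It also shows that Kahane's bound does not have the optimal order, since Wilson's helix needs only about $\eps^{-2/3}$ dimensions.
As this goes against the description in~\cite{NN}, Example~\ref{ex.chirp} gives a short and explicit construction that already beats $n^{-1}$.

Theorem~\ref{thm.doubling} treats Problem~\ref{prob.main}(b).
It shows that the optimal exponent is $\frac12+\frac{2\alpha}{\dimA X}$ whenever $\alpha\leq\frac12$ or $X$ lies in a finite-dimensional subspace.
In the remaining case, our upper and lower exponents differ.
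In every case, dimension $o(\eps^{-2})$ suffices, which improves the dependence on $\eps$ in~\cite{GK,BRS}.
We do not improve their dependence on the doubling constant.

Section~\ref{sec.lower} proves the lower bound in~\eqref{eq.main}.
Section~\ref{sec.ansatz} reduces the upper bound to a choice of unit vectors.
Section~\ref{sec.optimal} makes that choice and then extends the method to Hilbert space.
Section~\ref{sec.disc} lists open problems.

Throughout, $a\lesssim b$ means $a\leq Cb$, where $C$ may depend on $d$, $\alpha$, the homogeneity parameters, and fixed auxiliary exponents, but never on $n$.
We write $a\asymp b$ if $a\lesssim b\lesssim a$.

\section{A spectral lower bound}\label{sec.lower}

Our first result bounds the error of every embedding by an explicit tail of eigenvalues.
Let $\cH_k$ denote the space of spherical harmonics of degree $k$ on $S^d$, and write $(a)_k:=a(a+1)\cdots(a+k-1)$.

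\begin{thm}\label{thm.lower}
Let $\kappa_1,\kappa_2,\ldots$ be the sequence that lists $(-\alpha)_k/(d+\alpha)_k$ exactly $\dim\cH_k$ times for $k=0,1,2,\ldots$ in turn.
Then
\[
\eps_n(\bR^d,\alpha)
\geq\bigg(\frac{\sum_{j>n+2}\kappa_j^2}{\sum_{j\geq1}\kappa_j^2}\bigg)^{1/2}
\gtrsim n^{-\frac12-\frac{2\alpha}{d}}.
\]
\end{thm}

The proof follows the plan of~\cite{KM}.
We close up $\bR^d$ to a sphere, so that a helix becomes a closed curve, and we pull back $n+2$ polynomials on $\bR^n$ through the embedding.
These pullbacks can cover at most $n+2$ eigenfunctions of the snowflake kernel, and water-filling bounds the uncovered energy from below.
On the other hand, the pullbacks reproduce the kernel up to relative error $\eps$, which bounds the same energy from above.

\begin{proof}[Proof of Theorem~\ref{thm.lower}]
We use two facts.
The first is Schmidt's approximation theorem~\cite{Schmidt}, which we prove by the water-filling step of~\cite{KM}.

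\medskip\noindent\textbf{Fact 1.}
Let $K$ be a self-adjoint Hilbert--Schmidt operator with orthonormal eigenbasis $\{e_j\}$ and eigenvalues $|\nu_1|\geq|\nu_2|\geq\cdots$.
If $G$ has rank at most $N$, then
\[
\|K-G\|_{\HS}^2\geq\sum_{j>N}\nu_j^2.
\]

To see this, let $P$ be the orthogonal projection onto the range of $G$ and put $x_j:=\|Pe_j\|^2$.
Then $0\leq x_j\leq1$ and $\sum_jx_j\leq N$.
Since $(I-P)G=0$, we have
\[
\|K-G\|_{\HS}^2\geq\|(I-P)K\|_{\HS}^2=\sum_j\nu_j^2(1-x_j).
\]
The right-hand side is smallest when the first $N$ of the $x_j$ equal $1$.

\medskip\noindent\textbf{Fact 2.}
The kernel $K(\xi,\eta):=\|\xi-\eta\|^{2\alpha}$ on $S^d$ acts on $\cH_k$ as the scalar $c\cdot(-\alpha)_k/(d+\alpha)_k$, where $c>0$ does not depend on $k$.

\medskip
This is a classical computation.
By the Funk--Hecke and Rodrigues formulas, the scalar is a fixed positive multiple of
\[
\frac{(-1)^k}{2^k(d/2)_k}\int_{-1}^1(1-t)^\alpha\,\frac{d^k}{dt^k}(1-t^2)^{k+d/2-1}\,dt.
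\]
Integrate by parts $k$ times. The boundary terms vanish, leaving
\[
\frac{(-\alpha)_k}{2^k(d/2)_k}\int_{-1}^1(1-t)^{\alpha+d/2-1}(1+t)^{k+d/2-1}\,dt
=\frac{2^{\alpha+d-1}\Gamma(\alpha+\frac d2)\Gamma(\frac d2)}{\Gamma(d+\alpha)}\cdot\frac{(-\alpha)_k}{(d+\alpha)_k}.
\]

\medskip
Now suppose $F\colon\bR^d\to\bR^n$ satisfies~\eqref{eq.goal}.
As in~\cite{Lieb}, we pass to the sphere by the stereographic projection $\Pi$ from the punctured $S^d$ onto $\bR^d$, for which
\[
\|\xi-\eta\|^2=\Omega(\xi)\Omega(\eta)\|\Pi\xi-\Pi\eta\|^2,
\qquad
\Omega(\xi):=\frac{2}{1+\|\Pi\xi\|^2}.
\]
Define the kernel
\[
G(\xi,\eta):=\Omega(\xi)^\alpha\,\Omega(\eta)^\alpha\,\|F(\Pi\xi)-F(\Pi\eta)\|^2.
\]
Then~\eqref{eq.goal} says that $|K-G|\leq\eps K$ pointwise, and so $\|K-G\|_{\HS}\leq\eps\|K\|_{\HS}$.
Expanding the square shows that the range of $G$ lies in the span of the $n+2$ pullbacks
\[
\Omega^\alpha\cdot(Q\circ F\circ\Pi),
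\qquad
Q(u)\in\{1,u_1,\ldots,u_n,\|u\|^2\}.
\]
These are continuous and bounded, since $F$ is H\"older of order $\alpha$.
The sequence $|\kappa_j|$ is nonincreasing because $|k-\alpha|<k+d+\alpha$.
Facts~1 and~2 therefore give
\[
\sum_{j>n+2}\kappa_j^2\leq\eps^2\sum_{j\geq1}\kappa_j^2,
\]
which is the first inequality.
For the second, $|(-\alpha)_k/(d+\alpha)_k|\asymp k^{-d-2\alpha}$ and $\dim\cH_k\asymp k^{d-1}$ for $k\geq1$.
Hence $|\kappa_j|\asymp j^{-1-2\alpha/d}$, and the tail sum is $\asymp n^{-1-4\alpha/d}$.
\end{proof}

\begin{ex}\label{ex.wilson}
For Wilson's helix, the sequence is $1,-\frac13,-\frac13,-\frac1{15},-\frac1{15},\ldots$, with general term $-1/(4k^2-1)$.
Its squares sum to $\pi^2/8$, and the tail is asymptotic to $1/(3n^3)$.
Thus,
\[
\eps_n(\bR,\tfrac12)\geq\Big(\tfrac1\pi\sqrt{\tfrac83}-o(1)\Big)\,n^{-3/2}.
\]
\end{ex}

\section{Ansatz for snowflakes of $\bR^d$}\label{sec.ansatz}

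The lower bound is a product of two factors.
The factor $n^{-2\alpha/d}$ is the share of a squared distance that lies beyond the first $n$ modes.
The factor $n^{-1/2}$ is the typical inner product between unit vectors in $\bR^n$.
To match the bound, we should therefore keep about $n$ modes exactly orthogonal and make the others nearly orthogonal.
This must happen at every location and scale at once, and so we use localized modes.

Let $\Lambda$ be the set of pairs $\lambda=(r,z)$ with \emph{scale} $r\in2^{\bZ}$ and \emph{center} $z\in r\bZ^d$.
Suppose $f\colon\bR^d\to\bR$ is either a Schwartz function or a compactly supported Lipschitz function, and put $f_\lambda(x):=r^\alpha f((x-z)/r)$.
We call $f$ a \emph{generator} if
\begin{equation}\label{eq.frame}
\sum_{\lambda\in\Lambda}\big(f_\lambda(x)-f_\lambda(y)\big)^2=\|x-y\|^{2\alpha}
\qquad\forall\,x,y\in\bR^d.
\end{equation}
Such expansions are familiar from Littlewood--Paley theory~\cite{FJ} and from wavelet series for fractional Brownian motion~\cite{MST}.
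Once $x\neq y$ are fixed, we abbreviate
\[
\rho:=\|x-y\|,
\qquad
c_\lambda:=f_\lambda(x)-f_\lambda(y),
\]
\[
a_\lambda:=1+\frac{\operatorname{dist}(z,\{x,y\})}{r},
\qquad
m(r):=r^\alpha\min\Big\{1,\frac\rho r\Big\}.
\]

\begin{lemma}\label{lem.ansatz}
A generator exists for every $d$ and $\alpha$.
Every generator satisfies
\begin{equation}\label{eq.decay}
|c_\lambda|\lesssim m(r)\,a_\lambda^{-M}
\end{equation}
for each fixed $M>0$.
For any unit vectors $\{v_\lambda\}_{\lambda\in\Lambda}$ in $\bR^n$, the series
\[
F(x):=\sum_{\lambda\in\Lambda}\big(f_\lambda(x)-f_\lambda(0)\big)v_\lambda
\]
converges absolutely, and
\begin{equation}\label{eq.error}
\|F(x)-F(y)\|^2-\rho^{2\alpha}=\sum_{\lambda\neq\mu}c_\lambda c_\mu\langle v_\lambda,v_\mu\rangle.
\end{equation}
\end{lemma}

\begin{proof}
Take a smooth, real, radial $\psi$ supported in $\{\frac12\leq\|\xi\|\leq2\}$ such that $\sum_{r\in2^\bZ}\psi(r\xi)^2=1$ for $\xi\neq0$.
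Then
\[
f(x):=\int_{\bR^d}\psi(\xi)\|\xi\|^{-\alpha-d/2}e^{ix\cdot\xi}\,d\xi
\]
is a real Schwartz function.
Since $\psi$ is supported in $[-\pi,\pi]^d$, Parseval's identity for Fourier series and the substitution $\xi\mapsto r\xi$ give
\[
\sum_{z\in r\bZ^d}c_{(r,z)}^2=(2\pi)^d\int_{\bR^d}\psi(r\xi)^2\,\frac{|e^{i(x-y)\cdot\xi}-1|^2}{\|\xi\|^{d+2\alpha}}\,d\xi.
\]
Summing over $r$ removes $\psi$.
The resulting integral converges, and by rotation invariance and scaling it is a positive multiple of $\rho^{2\alpha}$.
Hence a multiple of $f$ is a generator.

The bound~\eqref{eq.decay} follows from the decay of $f$ when $\rho\geq r$, and from the decay of its local Lipschitz constant when $\rho<r$.
At each scale, $\sum_za_{(r,z)}^{-d-1}\lesssim1$, and also $\sum_rm(r)\lesssim\rho^\alpha$.
Thus $\sum_\lambda|c_\lambda|<\infty$.
Expanding $\|\sum_\lambda c_\lambda v_\lambda\|^2$ and applying~\eqref{eq.frame} gives~\eqref{eq.error}.
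\end{proof}

For Wilson's helix, an explicit choice comes within a logarithmic factor of the lower bound.
It combines the Schauder system, mutually unbiased bases~\cite{WF}, and Assouad's device~\cite{Assouad} of reusing coordinates periodically in the scale.

\begin{ex}\label{ex.chirp}
Let $d=1$ and $\alpha=\frac12$.
The tent $f(x)=\max\{0,\min\{x,1-x\}\}$ is a generator, since~\eqref{eq.frame} is Parseval's identity for the Haar expansion of the indicator of $[x,y]$.
Fix an odd prime $p$ and put $L:=\lceil4\log_2p\rceil$.
For $\lambda=(2^j,2^jk)$, write $k=2pa+pb+c$ with $a\in\bZ$, $b\in\{0,1\}$, and $0\leq c<p$.
Define
\[
v_\lambda:=e_{j\bmod L}\otimes e_b\otimes\tfrac1{\sqrt p}\big(e^{2\pi i(a\ell^2+c\ell)/p}\big)_{\ell=0}^{p-1}
\in\mathbb{C}^{2Lp}\cong\bR^{4Lp}.
\]

At each scale $r$, at most two coefficients $c_\lambda$ are nonzero, and each has size at most $m(r)$.
Their indices satisfy $|k-k'|<\rho/r+1$.
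The two corresponding vectors are orthogonal if $|k-k'|\leq p$.
By the Gauss sum formula, their inner product has size at most $p^{-1/2}$ unless $2p^2$ divides $k-k'$.
So pairs of equal scale contribute
\[
\lesssim\sum_{r<\rho/p}r\,p^{-1/2}+\sum_{r<\rho/p^2}r\lesssim\rho\,p^{-3/2}
\]
to~\eqref{eq.error}.
Vectors of different scales are orthogonal unless the ratio of the scales is a power of $2^L$.
These pairs contribute
\[
\lesssim\sum_{i\geq1}\sum_rm(r)\,m(2^{iL}r)
\lesssim\rho\sum_{i\geq1}iL\,2^{-iL/2}
\lesssim\rho\,p^{-2}\log p.
\]
With $n=4Lp$, the map $F$ therefore satisfies~\eqref{eq.goal} with $\eps\lesssim(\frac{\log n}{n})^{3/2}$.
\end{ex}

\section{Optimal embeddings}\label{sec.optimal}

We now choose the vectors one at a time, from coarse scales to fine ones.
Making each new scale orthogonal to coarser data is also central to Tao's embedding of the Heisenberg group~\cite{Tao}.
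Combining exactness at low resolution with square-root cancellation at high resolution is familiar from the approximation of zonoids~\cite{BL,Matousek}.

\subsection{The optimal order for subsets of $\bR^d$}

Since $\bR^d$ is $d$-homogeneous, the following result completes the proof of~\eqref{eq.main}.

\begin{thm}\label{thm.upper}
If $X\subseteq\bR^d$ is $s$-homogeneous with $s>0$, then for every $\alpha\in(0,1)$,
\[
\eps_n(X,\alpha)\lesssim n^{-\frac12-\frac{2\alpha}{s}}.
\]
\end{thm}

A union bound would cost a factor of $\sqrt{\log n}$.
We avoid this with an argument that goes back to Gluskin~\cite{Gluskin} and was used for dimension reduction in~\cite{AK}.

\begin{lemma}\label{lem.select}
Let $W\subseteq\bR^n$ be a subspace of dimension at least $n/2$.
Given finitely many unit vectors $u_i\in\bR^n$ and numbers $t_i\geq2$ with $\sum_ie^{-t_i^2/2}\leq n/8$, there is a unit vector $v\in W$ such that $|\langle v,u_i\rangle|\leq4t_i/\sqrt n$ for all $i$.
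\end{lemma}

\begin{proof}
Let $g$ be a standard Gaussian vector in $W$, and put $k:=\dim W$.
\v{S}id\'ak's inequality~\cite{Sidak} states that centered, jointly Gaussian variables satisfy $\mathbb{P}(|Z_i|\leq t_i\ \forall i)\geq\prod_i\mathbb{P}(|Z_i|\leq t_i)$.
Since $1-x\geq e^{-2x}$ on $[0,\frac12]$, we get
\[
\mathbb{P}\big(|\langle g,u_i\rangle|\leq t_i\ \forall i\big)\geq\prod_i(1-e^{-t_i^2/2})\geq e^{-n/4}.
\]
The Chernoff bound gives $\mathbb{P}(\|g\|^2\leq k/8)\leq(e^{7/8}/8)^{k/2}\leq e^{-0.3n}$, which is smaller.
So some $g$ satisfies all the constraints and has $\|g\|^2>n/16$.
Take $v=g/\|g\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.upper}]
Put $\theta:=\frac14\min\{\alpha,1-\alpha\}$ and $q:=(d+1)/s$.
Fix a total order $\prec$ on $\Lambda$ in which larger scales come first.
For $\mu=(R,z')\prec\lambda=(r,z)$, define
\[
w(\lambda,\mu):=\Big(\frac Rr\Big)^\theta\,b_\mu^{\,q}\,\Big(1+\frac{\|z-z'\|}{R}\Big),
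\qquad
b_\mu:=1+\frac{\operatorname{dist}(z',X)}{R}.
\]
(When $X=\bR^d$, every $b_\mu$ equals $1$.)

\medskip\noindent\textbf{Step 1: Counting predecessors.}
We claim that for some constant $C_0$,
\begin{equation}\label{eq.count}
\#\{\mu\prec\lambda:w(\lambda,\mu)\leq t\}\leq C_0t^s
\qquad\forall\,\lambda\in\Lambda,\ t>0.
\end{equation}
Fix integers $i,j\geq0$, and consider those $\mu$ in this set with $R=2^jr$ and $2^i\leq b_\mu<2^{i+1}$.
If there are any, then $\tau:=t2^{-\theta j-qi}\geq1$ and $\|z-z'\|\leq\tau R$.
So $z'$ is within $2^{i+1}R$ of a point of $X\cap B(z,3\tau2^iR)$.
By homogeneity, this last set is covered by $\lesssim\tau^s$ balls of radius $2^iR$.
The concentric balls of three times the radius cover all of our $z'$, and each contains $\lesssim2^{id}$ points of $R\bZ^d$.
The number of such $\mu$ is thus $\lesssim\tau^s2^{id}=t^s2^{-\theta sj}2^{-i}$.
Summing over $i$ and $j$ gives~\eqref{eq.count}.

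\medskip\noindent\textbf{Step 2: Choosing the vectors.}
Define $T$ by $C_0(2T)^s=n/16$, so that $T\asymp n^{1/s}$.
Since $\eps_n\leq1$, we may assume that $n$ is large enough for $T\geq1$.
Put $\omega(t):=\min\{t^\alpha,t^2\}$.
We claim that there are unit vectors in $\bR^n$ with
\begin{equation}\label{eq.gram}
|\langle v_\lambda,v_\mu\rangle|\leq\frac{C_1}{\sqrt n}\,\omega\Big(\frac{w(\lambda,\mu)}{T}\Big)
\qquad\forall\,\mu\prec\lambda,
\end{equation}
where $C_1$ depends only on $s$ and $\alpha$.
These are closed conditions on a product of spheres.
By compactness, it suffices to satisfy them on an arbitrary finite subset of $\Lambda$, which we process in order.

On reaching $\lambda$, let $W$ be the orthogonal complement of the earlier $v_\mu$ with $w(\lambda,\mu)\leq T$.
Then $\dim W\geq n/2$ by~\eqref{eq.count}.
For the other earlier $\mu$, put
\[
t_\mu:=\sqrt{4+2(s+1)\log\big(w(\lambda,\mu)/T\big)}.
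\]
Grouping them according to $2^iT<w(\lambda,\mu)\leq2^{i+1}T$ gives
\[
\sum_\mu e^{-t_\mu^2/2}\leq\sum_{i\geq0}C_0(2^{i+1}T)^s\,2^{-i(s+1)}=\frac n8.
\]
Let $v_\lambda\in W$ be the vector from Lemma~\ref{lem.select}.
If $w(\lambda,\mu)\leq T$, then the inner product in~\eqref{eq.gram} is zero.
Otherwise, \eqref{eq.gram} holds because $t_\mu\lesssim(w(\lambda,\mu)/T)^\alpha$.

\medskip\noindent\textbf{Step 3: Summing the errors.}
Let $F$ be the map from Lemma~\ref{lem.ansatz}, and fix distinct $x,y\in X$.
For $\mu\prec\lambda$, we have $b_\mu\leq a_\mu$ and $\|z-z'\|\leq(a_\lambda-1)r+\rho+(a_\mu-1)R$.
Hence
\[
w(\lambda,\mu)\leq(R/r)^\theta\,a_\lambda\,a_\mu^{q+1}\,(1+\rho/R).
\]
The function $\omega$ is increasing, and $\omega(at)\leq a^2\omega(t)$ for $a\geq1$.
Insert~\eqref{eq.gram} into~\eqref{eq.error}, apply~\eqref{eq.decay} with $M=2q+d+3$, and sum over the centers $z$ and $z'$.
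The result is
\begin{equation}\label{eq.scales}
\Big|\|F(x)-F(y)\|^2-\rho^{2\alpha}\Big|
\lesssim\frac1{\sqrt n}\sum_Rm(R)\,\omega\Big(\frac{1+\rho/R}{T}\Big)\sum_{r\leq R}m(r)\Big(\frac Rr\Big)^{2\theta}.
\end{equation}

If $R\leq\rho$, then the inner sum is $\lesssim R^\alpha$ because $2\theta<\alpha$.
The quantity $u:=2\rho/(RT)$ runs through a geometric progression of ratio $2$, and so these $R$ contribute
\[
\lesssim\sum_{R\leq\rho}R^{2\alpha}\omega(u)
=\Big(\frac{2\rho}T\Big)^{2\alpha}\sum_u\min\{u^{-\alpha},u^{2-2\alpha}\}
\lesssim\rho^{2\alpha}T^{-2\alpha}
\]
to the double sum.
If $R>\rho$, then the inner sum is $\lesssim\rho^\alpha(R/\rho)^{2\theta}$ and the factor involving $\omega$ is at most $4/T^2$.
Since $2\theta<1-\alpha$, these $R$ contribute
\[
\lesssim\rho^{2\alpha}T^{-2}\sum_{R>\rho}(\rho/R)^{1-\alpha-2\theta}\lesssim\rho^{2\alpha}T^{-2\alpha}.
\]
Thus~\eqref{eq.scales} is $\lesssim n^{-1/2}T^{-2\alpha}\rho^{2\alpha}$, and the theorem follows from $T\asymp n^{1/s}$.
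\end{proof}

\subsection{The optimal exponent for subsets of Hilbert space}

The constants above depend on the ambient dimension $d$.
For subsets of $\ell_2$, we replace the scalar functions $f_\lambda$ by vector-valued ones and the unit vectors $v_\lambda$ by linear maps.

\begin{thm}\label{thm.doubling}
Suppose $X\subseteq\ell_2$ satisfies $0<\dimA X<\infty$.
Then for every $\alpha\in(0,1)$,
\[
-\frac12-\frac{2\alpha}{\dimA X}
\leq\limsup_{n\to\infty}\frac{\log\eps_n(X,\alpha)}{\log n}
\leq-\frac12-\frac{2\min\{\alpha,1-\alpha\}}{\dimA X}.
\]
The first inequality is an equality if $\alpha\leq\frac12$ or if $X$ lies in a finite-dimensional subspace.
\end{thm}

The last assertion follows from the two inequalities and Theorem~\ref{thm.upper}.
Both inequalities use Schoenberg's representation~\cite{Schoenberg}
\begin{equation}\label{eq.schoenberg}
\|x-y\|^{2\alpha}=c_\alpha\int_0^\infty\Big(2-2e^{-\|x-y\|^2/(8\tau^2)}\Big)\tau^{2\alpha-1}\,d\tau,
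\end{equation}
which holds for some $c_\alpha>0$ by scaling.
Gaussian kernels are also the basis of the embeddings in~\cite{GK,BRS}.
For the first inequality, we apply Fact~1 on a finite set, in the spirit of the eigenvalue estimates in~\cite{Ball} and the rank bound in~\cite{Alon}.

\begin{proof}[Proof of the first inequality]
Let $Y\subseteq X$ be an $r$-separated set of diameter at most $R$ with $N\geq2n+2$ points, and suppose $F\colon X\to\bR^n$ satisfies~\eqref{eq.goal}.
Let $K$ and $G$ be the compressions of the matrices $(-\|x-y\|^{2\alpha})$ and $(-\|F(x)-F(y)\|^2)$ to the subspace of $\bR^Y$ on which the coordinates sum to zero.
Then $\|K-G\|_{\HS}\leq\eps NR^{2\alpha}$.
The quadratic form of $G$ is $a\mapsto2\|\sum_xa_xF(x)\|^2$, and so $G$ has rank at most $n$.

The matrix $(e^{-\|x-y\|^2/(8\tau^2)})_{x,y\in Y}$ is positive semidefinite for every $\tau$.
If $X$ is $s$-homogeneous with constant $A$ and $\tau\leq\delta r$, then its off-diagonal row sums are at most
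\[
\sum_{i\geq0}A\,2^{(i+2)s}e^{-4^i/(8\delta^2)}.
\]
This is at most $\frac12$ for a suitable $\delta=\delta(A,s)>0$, in which case the matrix dominates $\frac12I$.
By~\eqref{eq.schoenberg}, all $N-1$ eigenvalues of $K$ are therefore $\gtrsim r^{2\alpha}$.
Fact~1 gives $\eps^2N^2R^{4\alpha}\gtrsim(N-1-n)r^{4\alpha}$, and so
\[
\eps_n(X,\alpha)\gtrsim N^{-1/2}(r/R)^{2\alpha}.
\]
If $0<s'<\dimA X$, then there are such sets $Y$ with $N$ arbitrarily large and $N\geq(R/r)^{s'}$.
Taking $n=\lfloor N/2\rfloor-1$ gives $\eps_n(X,\alpha)\gtrsim n^{-1/2-2\alpha/s'}$ for infinitely many $n$.
\end{proof}

\begin{proof}[Proof of the second inequality]
Fix $s>s_0>\dimA X$ and $b,\theta>0$ such that
\begin{equation}\label{eq.params}
b+2\theta<2\min\{\alpha,1-\alpha\}.
\end{equation}
It suffices to prove $\eps_n(X,\alpha)\lesssim n^{-1/2-b/s}$.
Our constants will depend on $X$ only through its $s_0$-homogeneity constant.
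By compactness, we may therefore assume that $X$ is finite, say $X\subseteq\bR^D$.
No constant will depend on $D$.

For each $r\in2^\bZ$, let $\cN_r$ be a maximal $r$-separated subset of $X$.
For $x\in X$, let $x_r$ be a nearest point of $\cN_r$, so that $\|x-x_r\|\leq r$.
A \emph{block} is a pair $\lambda=(r,z)$ with $z\in\cN_r$, and $V_\lambda\subseteq\bR^D$ denotes the Voronoi cell of $z$ with respect to $\cN_r$.

\medskip\noindent\textbf{Step 1: Localizing the snowflake.}
Let $\phi_\tau(x)\in L^2(\bR^D)$ be the square root of the density of $x+\tau g$, where $g$ is a standard Gaussian vector.
Then $\langle\phi_\tau(x),\phi_\tau(y)\rangle=e^{-\|x-y\|^2/(8\tau^2)}$.
Define
\[
f_\lambda(x)(\tau,\zeta):=\mathbf{1}_{[r,2r)}(\tau)\,\mathbf{1}_{V_\lambda}(\zeta)\,\phi_\tau(x)(\zeta),
\]
viewed as an element of $L^2(c_\alpha\tau^{2\alpha-1}\,d\tau\,d\zeta)$.
The finite-dimensional spaces $H_\lambda:=\operatorname{span}f_\lambda(X)$ are mutually orthogonal, and~\eqref{eq.schoenberg} gives
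\begin{equation}\label{eq.blocks}
\sum_\lambda\|f_\lambda(x)-f_\lambda(y)\|^2=\|x-y\|^{2\alpha}.
\end{equation}
Put $M:=s_0+3$.
We claim that for $x,y\in X$ with $\|x-y\|\leq3r$ and $a:=1+\|x-z\|/r$,
\begin{equation}\label{eq.blockdecay}
\|f_\lambda(x)\|\lesssim r^\alpha a^{-M},
\qquad
\|f_\lambda(x)-f_\lambda(y)\|\lesssim r^{\alpha-1}\|x-y\|\,a^{-M}.
\end{equation}

Take $\tau\in[r,2r)$ and a point $x'$ of the segment $[x,y]$, and let $P:=\mathbb{P}(x'+\tau g\in V_\lambda)$.
Note that $\|x'-x_r\|\leq4r$.
If $\Delta:=\|x'-z\|>4r$, then $x_r\neq z$, and the event $x'+\tau g\in V_\lambda$ implies
\[
2\tau\langle g,z-x_r\rangle\geq\Delta^2-\|x'-x_r\|^2\geq(\Delta-4r)\|z-x_r\|.
\]
In that case $P\leq e^{-(\Delta-4r)^2/(32r^2)}$.
Hence $P\lesssim a^{-4M}$ in all cases.
Now $\|\mathbf{1}_{V_\lambda}\phi_\tau(x')\|^2=P$.
By Cauchy--Schwarz, the derivative in $x'$ along a unit vector $e$ satisfies
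\[
\|\mathbf{1}_{V_\lambda}\partial_e\phi_\tau(x')\|^2
=\frac{1}{4\tau^2}\,\mathbb{E}\big[\langle g,e\rangle^2\,\mathbf{1}_{V_\lambda}(x'+\tau g)\big]
\leq\frac{\sqrt{3P}}{4\tau^2}.
\]
Integrating along the segment and over $\tau$ proves~\eqref{eq.blockdecay}.

\medskip\noindent\textbf{Step 2: Chaining.}
Let $\lambda=(r,z)$, let $\ell\leq r$ be a power of $2$, and let $u\in\cN_\ell$.
A \emph{link} of $\lambda$ with \emph{level} $\ell$ and \emph{base} $u$ is a vector
\[
h=f_\lambda(\tilde u)-f_\lambda(u),
\qquad
\tilde u\in\cN_\ell\cup\cN_{\ell/2},\quad0<\|\tilde u-u\|\leq3\ell.
\]
When $\ell=r$, we also count $h=f_\lambda(u)$ as a link.
Links are regarded as labeled by these data.
Each block has finitely many links, of which $\lesssim1$ have a given level and base.
By~\eqref{eq.blockdecay},
\begin{equation}\label{eq.link}
\|h\|\lesssim r^{\alpha-1}\ell\,a_h^{-M},
\qquad
a_h:=1+\|u-z\|/r.
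\end{equation}

Given $x,y\in X$ at distance $\rho>0$, let $\ell_0$ be the smaller of $r$ and the power of $2$ in $[\rho,2\rho)$.
We have the finite telescoping sum
\[
f_\lambda(x)=f_\lambda(x_{\ell_0})+\sum_{\ell\leq\ell_0}\big(f_\lambda(x_{\ell/2})-f_\lambda(x_\ell)\big),
\]
and likewise for $y$.
Moreover, $f_\lambda(x_{\ell_0})-f_\lambda(y_{\ell_0})$ is a difference of two links if $\ell_0=r$, and otherwise it is a link or zero.
Thus $f_\lambda(x)-f_\lambda(y)$ is a signed sum of links of levels $\ell\leq\min\{r,2\rho\}$.
There are at most four of each level, and each is based at $x_\ell$ or $y_\ell$.

\medskip\noindent\textbf{Step 3: Choosing the linear maps.}
Keep only the blocks in a finite range of scales, and order them with larger scales first.
Suppose $h'$ is a link of $\mu=(R,z')\preceq\lambda=(r,z)$ with level $\ell'$ and base $u'$.
Define
\[
w(\lambda,h'):=\Big(\frac Rr\Big)^\theta a_{h'}\Big(1+\frac{r+\|u'-z\|}{\ell'}\Big).
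\]
If $w(\lambda,h')\leq t$, then $r\leq R\leq t^{1/\theta}r$, $r/t\leq\ell'\leq R$, and $a_{h'}\leq t$.
This leaves $\lesssim\log^3(2t)$ choices for $R$, $\ell'$, and the integer $i$ with $2^i\leq a_{h'}<2^{i+1}$.
Given these, homogeneity allows $\lesssim(t2^{-i})^{s_0}$ choices for $u'$ and then $\lesssim2^{is_0}$ choices for $z'$.
Since $s>s_0$, we obtain
\begin{equation}\label{eq.count2}
\#\{h':w(\lambda,h')\leq t\}\leq C_2t^s,
\qquad\text{and so}\qquad
\sum_{h'}w(\lambda,h')^{-s-1}\lesssim1.
\end{equation}
Define $T$ by $C_2T^s=n/2$.
Call $h'$ \emph{near} $\lambda$ if $w(\lambda,h')\leq T$.
At most $n/2$ links are near $\lambda$.

We construct a linear map $U\colon\bigoplus_\lambda H_\lambda\to\bR^n$ one block at a time, and we write
\[
E(h,h'):=\langle Uh,Uh'\rangle-\langle h,h'\rangle.
\]
On reaching $\lambda$, let $W\subseteq\bR^n$ be the orthogonal complement of the images of the near links of earlier blocks.
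Let $H\subseteq H_\lambda$ be the span of the near links of $\lambda$ itself.
There is an orthogonal splitting $W=W_1\oplus W_2$ with $\dim W_1=\dim H$ and $k:=\dim W_2\geq n/2$.
Let $U_0$ map $H$ isometrically onto $W_1$, and let it map $H_\lambda\ominus H$ into $W_2$ by a matrix of independent $N(0,1/k)$ entries.
On $H_\lambda$, put $U:=OU_0$, where $O$ is a uniformly random orthogonal transformation of $W$.
For every link $h$ of $\lambda$, this ensures that $E(h,h')=0$ whenever $h'$ is near $\lambda$.

For the other pairs, we use two standard tail bounds~\cite{Vershynin}.
If $h'$ is also a link of $\lambda$, then $E(h,h')$ does not depend on $O$ and is an average of $k$ independent centered products of Gaussians.
Bernstein's inequality gives
\[
\mathbb{P}\big(|E(h,h')|>Ln^{-1/2}\|h\|\|h'\|\big)\leq Ce^{-cL}
\qquad\forall\,L>0,
\]
with absolute constants $C,c>0$.
If $h'$ belongs to an earlier block, then $E(h,h')=\langle OU_0h,Uh'\rangle$.
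For fixed $U_0$, concentration on the unit sphere of $W$ gives
\[
\mathbb{P}\big(|E(h,h')|>Ln^{-1/2}\|U_0h\|\|Uh'\|\big)\leq Ce^{-cL}.
\]
Take $L=C_3\log(2w(\lambda,h)w(\lambda,h'))$ with $C_3$ a large constant.
By~\eqref{eq.count2} and a union bound, we can fix first $U_0$ and then $O$ so that none of these events occurs.

The case $h'=h$ shows that $\|Uh\|^2\lesssim\log(2w(\lambda,h))\|h\|^2$.
For a link $h'$ of an earlier block $\mu$, the same bound holds with $w(\mu,h')$.
Since $\theta<\frac12$,
\[
w(\mu,h')\leq a_{h'}^2\,\frac Rr\Big(1+\frac r{\ell'}\Big)\leq w(\lambda,h')^{1/\theta}.
\]
So in both cases, $|E(h,h')|\lesssim n^{-1/2}\log^2(2w(\lambda,h)w(\lambda,h'))\|h\|\|h'\|$.
Recalling that $E(h,h')=0$ unless $w(\lambda,h')>T$, and putting $\gamma:=b+\theta<1$, we conclude that
\begin{equation}\label{eq.gram2}
|E(h,h')|\lesssim n^{-1/2}\,T^{-b}\,w(\lambda,h)^\theta\,w(\lambda,h')^\gamma\,\|h\|\|h'\|.
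\end{equation}

\medskip\noindent\textbf{Step 4: Summing the errors.}
Put $F(x):=\sum_\lambda Uf_\lambda(x)$, summing over the retained blocks, and fix $x,y\in X$ at distance $\rho>0$.
Then
\begin{equation}\label{eq.total}
\Big|\|F(x)-F(y)\|^2-\sum_\lambda\|f_\lambda(x)-f_\lambda(y)\|^2\Big|
\leq2\sum_{\mu\preceq\lambda}\sum_{h,h'}|E(h,h')|,
\end{equation}
where $h$ and $h'$ run over the links in the expansions from Step~2 for $\lambda$ and $\mu$, with levels $\ell$ and $\ell'$.
These satisfy $\ell'\leq2\rho$ and $\|u'-z\|\leq\ell'+\rho+a_hr$.
Hence
\[
w(\lambda,h)\leq2a_h^2\,\frac r\ell,
\qquad
w(\lambda,h')\leq5\Big(\frac Rr\Big)^\theta a_ha_{h'}\,\frac{r+\rho}{\ell'}.
\]
Insert these bounds and~\eqref{eq.link} into~\eqref{eq.gram2}.
For a fixed base, homogeneity gives $\sum_{z\in\cN_r}a_h^{2-M}\lesssim1$, and similarly for $z'$.
Measuring $r,R,\ell,\ell'$ in units of $\rho$, we find that~\eqref{eq.total} is $\lesssim n^{-1/2}T^{-b}\rho^{2\alpha}S$, where
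\begin{align*}
S&:=\sum_{r\leq R}\ \sum_{\ell\leq\min\{r,2\}}\ \sum_{\ell'\leq\min\{R,2\}}
r^{\alpha-1}\ell\,R^{\alpha-1}\ell'\Big(\frac r\ell\Big)^\theta\Big(\frac Rr\Big)^\theta\Big(\frac{1+r}{\ell'}\Big)^\gamma\\
&\lesssim\sum_{r\leq R\leq1}r^{\alpha-\theta}R^{\alpha+\theta-\gamma}
+\sum_{r\leq1<R}r^{\alpha-\theta}R^{\alpha-1+\theta}
+\sum_{1<r\leq R}r^{\alpha-1+\gamma}R^{\alpha-1+\theta}.
\end{align*}
By~\eqref{eq.params}, we have $\theta<\min\{\alpha,1-\alpha\}$, $\gamma<2\alpha$, and $\gamma+\theta<2-2\alpha$.
So all three geometric series are $\lesssim1$.
Since $X$ is finite, \eqref{eq.blocks} shows that the discarded scales contribute arbitrarily little once the retained range is long enough.
Therefore $\eps_n(X,\alpha)\lesssim n^{-1/2}T^{-b}\asymp n^{-1/2-b/s}$.
\end{proof}

\section{Discussion}\label{sec.disc}

Problem~\ref{prob.main}(a) is now solved, but one case of Problem~\ref{prob.main}(b) remains.
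When $\alpha>\frac12$, our argument is limited by the last series in Step~4, which comes from scales much larger than $\|x-y\|$.
In $\bR^d$, the vector $x-y$ always lies in the same finite-dimensional space.
In $\ell_2$, it can point in a direction that the coarse blocks do not treat exactly.
We expect that finer blocks can correct the resulting error.

\begin{conj}
The first inequality in Theorem~\ref{thm.doubling} is an equality for every $\alpha\in(0,1)$.
\end{conj}

For Wilson's helix, it is natural to ask about the constant and about explicit constructions.

\begin{prob}
Does $n^{3/2}\eps_n(\bR,\frac12)$ converge?
If so, how does the limit compare with the constant $0.519\ldots$ from Example~\ref{ex.wilson}?
\end{prob}

\begin{prob}
Can the logarithm in Example~\ref{ex.chirp} be removed by an explicit choice of vectors?
\end{prob}

Finally, we have held the space fixed and let $\eps$ tend to zero, whereas the bounds in~\cite{GK,BRS} are polynomial in the logarithm of the doubling constant.

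\begin{prob}
Is there a single bound that has the exponent of Theorem~\ref{thm.doubling} and also depends polynomially on the logarithm of the doubling constant?
\end{prob}

\end{document}
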